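\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\half}{\tfrac12}
\newcommand{\ev}{{\rm e}}
\newcommand{\od}{{\rm o}}

\begin{document}

\begin{center}
{\large\bf Painlev\'e type evaluation of the scaled distribution of the smallest eigenvalue\\
in the orthogonal--unitary and symplectic--unitary transitions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small
\begin{quote}
The Painlev\'e V formulas for the smallest eigenvalue of the Laguerre orthogonal and symplectic ensembles are extended to the whole of the transition from either ensemble to the Laguerre unitary ensemble. At each transition time, the hard edge gap probability is the square root of a two-time Bessel determinant, multiplied by one component of the solution of a linear system of order four. The determinant and the coefficients of the system are given by an explicit isomonodromic system of ordinary differential equations. The result covers the $k$th smallest eigenvalue for every $k$. At two special parameter values the same transcendents give the bulk spacing distributions of the Pandey--Mehta transition ensembles.
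\end{quote}}

\section{Introduction}

The small singular values of an $(N+a)\times N$ Gaussian matrix $X$ depend strongly on the number field of its entries. For real, complex and real quaternion entries, suitably normalised, the eigenvalues of $X^\dagger X$ have densities proportional to
\begin{equation}\label{ens}
\prod_{j=1}^N\lambda_j^{(a-1)/2}e^{-\lambda_j/2}\,|\Delta(\lambda)|,\qquad
\prod_{j=1}^N\lambda_j^{a}e^{-\lambda_j}\,\Delta(\lambda)^2,\qquad
\prod_{j=1}^{N/2}\lambda_j^{a+1}e^{-\lambda_j}\,\Delta(\lambda)^4,
\end{equation}
where $\Delta$ is the Vandermonde product. These are the Laguerre orthogonal, unitary and symplectic ensembles (LOE, LUE, LSE), labelled by $\beta=1,2,4$. Throughout, $N$ is even, $a>-1$ is real, and each LSE eigenvalue is counted twice. We use the hard edge variables
\[
x_j=2\sqrt{N\lambda_j},
\]
and write $E_\beta^{\rm h}(s)$ for the large $N$ limit of the probability that no $x_j$ lies in $(0,s)$.

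Tracy and Widom \cite{TW94} expressed $E_2^{\rm h}$ through a Painlev\'e V transcendent $q_{\rm h}$,
\[
E_2^{\rm h}(s)=\exp\Big(-\frac14\int_0^{s^2}\log(s^2/x)\,q_{\rm h}(x)^2\,dx\Big).
\]
Forrester \cite{Fo00} then obtained the other two cases. In our variables his formulas read
\begin{equation}\label{old}
E_1^{\rm h}(s)=\sqrt{E_2^{\rm h}(s)}\;e^{-\mu},\qquad
E_4^{\rm h}(s)=\sqrt{E_2^{\rm h}(s)}\,\cosh\mu,\qquad
\mu:=\frac12\int_0^s q_{\rm h}(x^2)\,dx .
\end{equation}
They have since been recast in terms of $\tau$-functions and scalar Fredholm determinants \cite{FW02,DF06}, and extended to the $k$th smallest eigenvalue \cite{Fo06}. For general $\beta$ there is a description by a diffusion \cite{RR09}, with Lax pairs at special values \cite{Ru12}. At the soft edge, a matrix Painlev\'e II representation is available for even $\beta$ \cite{WX26}. A recent survey of the hard edge is \cite{FRS26}. These evaluations all concern a fixed value of $\beta$.

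Here we treat the passage from $\beta=1$ or $4$ to $\beta=2$. Let $X_0$ be real or real quaternion, let $G$ be an independent standard complex Gaussian matrix, and put $X=e^{-\tau/2}X_0+(1-e^{-\tau})^{1/2}G$. The eigenvalues of $X^\dagger X$ are distributed as the position at time $\tau$ of the diffusion with generator
\begin{equation}\label{gen}
\sum_{j}\Big(\lambda_j\partial_j^2+(a+1-\lambda_j)\partial_j\Big)
+2\sum_{i\ne j}\frac{\lambda_j}{\lambda_j-\lambda_i}\,\partial_j ,
\end{equation}
started from the LOE or the LSE. Its transition density from $\lambda^0$ to $\lambda$ is proportional to
\begin{equation}\label{trans}
\frac{\Delta(\lambda)}{\Delta(\lambda^0)}
\det\bigg[\Big(\frac{\lambda_j}{\lambda^0_i}\Big)^{a/2}
\exp\Big(-\frac{\lambda_j+e^{-\tau}\lambda_i^0}{1-e^{-\tau}}\Big)
I_a\Big(\frac{(\lambda_j\lambda_i^0)^{1/2}}{\sinh(\tau/2)}\Big)\bigg]_{i,j=1}^N ,
\end{equation}
see e.g.\ \cite{FNH99}. A confluent limit is understood when the $\lambda_i^0$ coincide in pairs. Formula \eqref{trans} defines the transition ensembles for every real $a>-1$.

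At the hard edge the transition takes place for $\tau$ of order $1/N$. We therefore fix $t>0$, define $\tau$ by $\sinh\tau=t/N$, and set
\begin{equation}\label{defE}
E_{\beta,N}(s):=\Big\langle\prod_{j=1}^N\big(1-\xi\chi_{(0,s)}(x_j)\big)\Big\rangle,\qquad
E^{\rm h}_\beta(s;t,\xi):=\lim_{N\to\infty}E_{\beta,N}(s).
\end{equation}
Here $\beta=1,4$ labels the initial ensemble and $0<\xi\le1$. Applying $(-\partial_\xi)^k/k!$ at $\xi=1$ gives the probability of exactly $k$ points in $(0,s)$. Thus \eqref{defE} contains the law of each of the smallest eigenvalues.

Transition ensembles go back to Pandey and Mehta \cite{PM83,MP83} in the bulk. Their hard edge correlations are Pfaffians, found by Forrester, Nagao and Honner \cite{FNH99} for a slightly different exponent in the initial weight; see \cite{KT07,Ni12} for the present one. The gap probabilities are therefore Fredholm Pfaffians, and have been computed numerically in that form for comparison with lattice Dirac spectra \cite{Ni12}. To our knowledge no analogue of \eqref{old} has been available for any $t>0$, either at the hard edge or in the bulk. We provide one.

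The role of $q_{\rm h}$ is taken by functions $q_\pm,u_\pm,\rho$ of $s$. With a prime denoting $d/ds$, and
\[
v:=\frac{a^2-\frac14}{s^2}+2\rho',\qquad b:=v-u_+u_-,
\]
they satisfy the closed system
\begin{subequations}\label{P}
\begin{align}
q_\pm''&=(v-1)\,q_\pm+2u_\pm'\,q_\mp,\label{Pq}\\
(s\rho)'&=q_+q_-+2t\,(u_+'u_--u_+u_-'),\label{Pr}\\
(su_\pm)''&=(q_\pm^2)'\pm t\,\big(u_\pm'''-4vu_\pm'-2v'u_\pm+8u_+u_-u_\pm'\big).\label{Pu}
\end{align}
\end{subequations}
This system is of Painlev\'e type, in the sense that it is the compatibility condition of an isomonodromic Lax pair (Section \ref{sLax}). To give the boundary conditions, put
\[
\gamma:=\frac{1}{2^a\Gamma(a+1)},\qquad
G_+(p,t):=\int_0^1k^pe^{tk^2}dk,\qquad G_-(p,t):=-\int_1^\infty k^pe^{-tk^2}dk .
\]
We show that \eqref{P} has a solution, real analytic for $s>0$, such that near $s=0$
\begin{equation}\label{bcP}
q_\pm=\sqrt\xi\,s^{a+1/2}\hat q_\pm,\qquad u_\pm=\xi s^{2a+1}\hat u_\pm,\qquad \rho=\xi s^{2a+1}\hat\rho .
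\end{equation}
Here $\hat q_\pm,\hat u_\pm,\hat\rho$ are convergent power series in $Z_1:=s^2$ and $Z_2:=\xi s^{2a+2}$, with coefficients independent of $\xi$ and with respective constant terms
\begin{equation}\label{bcP2}
\gamma e^{\pm t},\qquad \gamma^2G_\pm(2a+1,2t),\qquad \gamma^2/(2a+2).
\end{equation}
It is the only such solution unless $a=-k/(k+2)$ for a positive integer $k$. At those isolated values it is specified by continuity in $a$.

Our main result is that, {\it for all $a>-1$, $t>0$ and $0<\xi\le1$, the limit \eqref{defE} exists and}
\begin{equation}\label{main}
E^{\rm h}_\beta(s;t,\xi)=y(s)\,\exp\Big(-\int_0^s\rho(x)\,dx\Big),
\end{equation}
{\it where $(y,m,n)$ is the unique solution of the linear system}
\begin{subequations}\label{Lin}
\begin{align}
y'&=\pm2t\,u_\pm m+\half q_\pm n,\label{L1}\\
\pm2t\,m'+sm&=u_\mp y-\half q_\mp n,\label{L2}\\
\pm2t\,(n''-bn)+sn'+\half n&=q_\mp y\pm2t\,q_\pm m\label{L3}
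\end{align}
\end{subequations}
{\it which satisfies, as $s\to0$,}
\begin{equation}\label{bcL}
y\to1,\quad m=O(s^{2a+2}),\quad n\sim\sqrt\xi\,\gamma\,G_\mp(a,t)\,s^{a+1/2},\quad
n'-\Big(\rho+\frac{a+\frac12}{s}\Big)n=O(s^{a+3/2}).
\end{equation}
{\it The upper signs apply for $\beta=1$ and the lower signs for $\beta=4$.} We also prove that at $\xi=1$ the right side of \eqref{main} tends to \eqref{old} as $t\to0$, and to $E_2^{\rm h}(s)$ as $t\to\infty$.

The bulk result is simpler. Let $E_\beta^{\rm b}(s;t,\xi)$ be the corresponding generating function for the interval $(-s,s)$ in the bulk transition ensemble with mean spacing $\pi$, defined in Section \ref{sBulk}. Let the superscripts e and o mark the solution of \eqref{P} with $a=-\frac12$ and $a=\frac12$. Then, with the same sign convention,
\begin{equation}\label{bulk}
\begin{gathered}
E_\beta^{\rm b}(s;t,\xi)=y(s)\exp\Big(-\int_0^s(\rho^\ev+\rho^\od)\,dx\Big),\\
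y'=(u_\pm^\ev-u_\pm^\od)\,m,\qquad m'=(u_\mp^\ev-u_\mp^\od)\,y,\qquad y(0)=1,\quad m(0)=0 .
\end{gathered}
\end{equation}
At unit mean spacing, the nearest neighbour spacing density is $\frac{d^2}{dx^2}E_\beta^{\rm b}(\pi x/2;t,1)$.

The proof builds on several known ideas. Tracy and Widom \cite{TW96}, and Widom \cite{Wi99}, treat $\beta=1,4$ as finite rank modifications of $\beta=2$. In \cite{TW96,Fo00} the modification is found from linear differential equations. The tridiagonal operator $\Theta$ below comes from \cite{AFNV00}, and the fermionic treatment of Pfaffians is standard (see e.g.\ \cite{vdL01}).

The new point is the choice of $\beta=2$ quantity. For $t>0$ it is the joint generating function of the stationary LUE process at {\it two} times, a scaled distance $2t$ apart. Multi-time Bessel determinants are known to obey partial differential equations in the endpoints \cite{TW04}, and to have a Riemann--Hilbert description \cite{Gi13}. We derive the ordinary differential system \eqref{P} directly.

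Section 2 writes $E_{\beta,N}$ as a Pfaffian on an $s$-dependent subspace, and expresses the geometry of that subspace through the two-time kernel. Section 3 derives \eqref{P}--\eqref{bulk}. Section 4 gives the Lax pair and makes contact with known results.

\section{The transition ensembles and the two-time kernel}

\subsection{A ratio of Pfaffians}

We work in real $L^2(0,\infty)$, and write $f\otimes g$ for the operator $h\mapsto\ip ghf$. Let $\cF$ be the space of functions $x^{a+1/2}g(x^2)$, with $g$ a Schwartz function on $[0,\infty)$. The operators
\[
H:=-\frac{d^2}{dx^2}+\frac{a^2-\frac14}{x^2},\qquad \Theta:=x\frac d{dx}+\frac12,\qquad A:=\Theta-2tH
\]
preserve $\cF$. On this space $H$ is symmetric and $\Theta$ is antisymmetric, so $A^T=-\Theta-2tH$. With $\cJ(x):=\sqrt xJ_a(x)$, the injective operator $T:=e^{-tH}$ has kernel
\begin{equation}\label{heat}
p_t(x,z)=\frac{\sqrt{xz}}{2t}e^{-(x^2+z^2)/4t}I_a\Big(\frac{xz}{2t}\Big)=\int_0^\infty e^{-tk^2}\cJ(kx)\cJ(kz)\,dk .
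\end{equation}
The heat equation and the homogeneity of $p_t$ give
\begin{equation}\label{inter}
H_xp_t=H_zp_t,\quad A_xp_t=-\Theta_zp_t,\qquad\text{and hence}\qquad HT=TH,\quad AT=T\Theta .
\end{equation}

Put $\kappa:=1/(4N\cosh^2(\tau/2))$ and introduce the orthonormal Laguerre functions
\[
\varphi_l(x):=d_l\,x^{a+1/2}e^{-\kappa x^2/2}L_l^a(\kappa x^2),\qquad d_l^2:=\frac{2\kappa^{a+1}l!}{\Gamma(l+a+1)} .
\]
Let $V_N$ be the span of $\varphi_0,\dots,\varphi_{N-1}$. With $c_l:=\sqrt{(l+1)(l+a+1)}$, the Laguerre recurrences read
\begin{equation}\label{rec}
\Theta\varphi_l=c_l\varphi_{l+1}-c_{l-1}\varphi_{l-1},\qquad
H\varphi_l=\kappa\big(c_l\varphi_{l+1}+(2l+a+1)\varphi_l+c_{l-1}\varphi_{l-1}\big).
\end{equation}
We abbreviate $c:=c_{N-1}$.

The operator $e^{-t_1H}$ maps $x^{a+1/2}e^{-px^2}$ to $(1+4pt_1)^{-a-1}x^{a+1/2}e^{-px^2/(1+4pt_1)}$. Applying this to the generating function of the $L_l^a$ gives, with $\delta=2\kappa t_1$,
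\begin{equation}\label{Tphi}
e^{-t_1H}\varphi_l(x)=\frac{d_l}{(1+\delta)^{a+1}}\Big(\frac{1-\delta}{1+\delta}\Big)^l
x^{a+1/2}e^{-\kappa x^2/(2+2\delta)}L_l^a\Big(\frac{\kappa x^2}{1-\delta^2}\Big),\qquad|\delta|<1 .
\end{equation}
For $t_1=\pm t$ we have $\delta=\pm\tanh(\tau/2)$. The $l$th power is then $e^{\mp l\tau}$, and the argument of $L_l^a$ is $x^2/4N$. In particular $T^{-1}\varphi_l$ is a well defined element of $\cF$.

Define two skew forms on $\cF$ by
\[
\omega_1(f,g):=\frac12\int_0^\infty\!\!\int_0^\infty{\rm sgn}(z-x)\frac{f(x)g(z)}{\sqrt{xz}}\,dx\,dz,\qquad
\omega_4(f,g):=\frac12\int_0^\infty x\Big(\frac{df}{dx}g-f\frac{dg}{dx}\Big)dx .
\]
Integration by parts shows that
\begin{equation}\label{omega}
\omega_1(\Theta f,g)=\ip fg,\qquad \omega_4(f,g)=\ip{\Theta f}g .
\end{equation}

Multiply \eqref{trans} by the initial density, and substitute $\lambda_j=x_j^2/4N$ and $\lambda_i^0=z_i^2\tanh(\tau/2)/2t$. The argument of the Bessel function becomes $x_jz_i/2t$. The result is proportional to
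\[
\Delta(x^2)\prod_jx_j^{a+1/2}e^{-x_j^2/(4N(1+e^{-\tau}))}\times
\begin{cases}
\det[p_t(x_j,z_i)]\prod_{i=1}^Nz_i^{-1/2}dz_i,&\beta=1,\\[1mm]
\det[p_t(x_j,z_i),\ \partial_zp_t(x_j,z_i)]\prod_{i=1}^{N/2}z_i\,dz_i,&\beta=4.
\end{cases}
\]
By \eqref{Tphi}, the first factor is a multiple of $\det[T^{-1}\varphi_{l-1}(x_j)]$. By de Bruijn's formulas \cite{dB55}, the second integrates over ordered $z_i$ to a multiple of $\Pf[\omega_\beta(p_t(x_i,\cdot),p_t(x_j,\cdot))]$. Expanding this Pfaffian and integrating over the $x_j$ term by term, we obtain
\begin{equation}\label{ratio}
E_{\beta,N}(s)=\frac{\Pf[\omega_\beta(M\varphi_i,M\varphi_l)]_{i,l=0}^{N-1}}{\Pf[\omega_\beta(\varphi_i,\varphi_l)]_{i,l=0}^{N-1}},
\qquad M:=T\,(1-\xi\chi_{(0,s)})\,T^{-1}.
\end{equation}
Explicitly, for $f$ a finite combination of the $\varphi_l$,
\begin{equation}\label{M}
Mf=f-\int_0^s\psi(z)\,e_z\,dz,\qquad \psi:=\sqrt\xi\,T^{-1}f,\qquad e_z:=\sqrt\xi\,p_t(z,\cdot).
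\end{equation}
The map $M$ is injective, since $Mf=0$ forces the analytic function $\psi$ to vanish on $(s,\infty)$.

\subsection{The subspace $MV_N$}\label{sW}

Let $W:=MV_N$, let $\Pi$ be the orthogonal projection onto $W$, and put
\[
D_N(s):=\det[\ip{M\varphi_i}{M\varphi_l}]_{i,l=0}^{N-1}>0 .
\]
Define $\alpha_x,\alpha_*\in W$ and $\eta_x,\eta_*\in W^\perp$ by
\begin{gather*}
\ip{\alpha_x}{Mf}=\sqrt\xi\,T^{-1}f(x),\qquad \ip{\alpha_*}{Mf}=\sqrt{2c}\,\ip{\varphi_{N-1}}f\qquad(f\in V_N),\\
\eta_x:=(1-\Pi)e_x,\qquad \eta_*:=\sqrt{2c}\,(1-\Pi)M\varphi_N .
\end{gather*}
Then $\eta_*=Mf_*$ for a unique $f_*\in\sqrt{2c}\,\varphi_N+V_N$.

With $\Phi_l:=(T^{-1}\varphi_l,\,T\varphi_l)^T$, the two-time kernel is
\[
\mathcal L_N(x,z):=\xi\sum_{l=0}^{N-1}\Phi_l(x)\,\big(T\varphi_l(z),\ T^{-1}\varphi_l(z)\big)
-\xi\begin{pmatrix}0&0\\p_{2t}(x,z)&0\end{pmatrix}.
\]
We claim that $1-\mathcal L_N$ is invertible on $L^2((0,s);\mathbb R^2)$. We claim further that
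\[
R:=(1-\mathcal L_N)^{-1}\mathcal L_N,\qquad Q:=\sqrt{2c\xi}\,(1-\mathcal L_N)^{-1}\Phi_N,\qquad
\bar Q:=\sqrt{2c\xi}\,(1-\mathcal L_N)^{-1}\Phi_{N-1}
\]
are given by
\begin{equation}\label{dict}
R(x,z)=\begin{pmatrix}\ip{\alpha_x}{e_z}&\ip{\alpha_x}{\alpha_z}\\-\ip{\eta_x}{\eta_z}&\ip{e_x}{\alpha_z}\end{pmatrix},\quad
Q(x)=\begin{pmatrix}\sqrt\xi\,T^{-1}f_*(x)\\ \ip{\eta_x}{\eta_*}\end{pmatrix},\quad
\bar Q(x)=\begin{pmatrix}\ip{\alpha_x}{\alpha_*}\\ \ip{e_x}{\alpha_*}\end{pmatrix}.
\end{equation}

To prove this, consider $(1-\mathcal L_N)F=(T^{-1}f,Tg)^T$ with $f\in V_{N+1}$ and $g\in\cF$. Put
\[
h:=\xi\sum_{l<N}\varphi_l\int_0^s(F_1\,T\varphi_l+F_2\,T^{-1}\varphi_l)\,dz\ \in V_N .
\]
The equation says that $F=(T^{-1}\hat f,T\hat g)^T$, where $\hat f:=f+h$ and $\hat g:=g-f+M\hat f$. Inserting this in the definition of $h$ gives $\ip\phi h=\ip\phi{(1-M)\hat f}+\ip{(1-M)\phi}{\hat g}$ for all $\phi\in V_N$. This simplifies to
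\[
\ip{M\phi}{\hat g}=\ip\phi g\qquad(\phi\in V_N).
\]
Since $D_N>0$ there is exactly one solution $h$, which proves invertibility. The four cases needed for \eqref{dict} are as follows.
\begin{itemize}
\item If $f=g=\sqrt{2c\xi}\,\varphi_N$, then $\hat g=M\hat f=\sqrt\xi\,\eta_*$.
\item If $f=g=\sqrt{2c\xi}\,\varphi_{N-1}$, then $\hat g=M\hat f=\sqrt\xi\,\alpha_*$.
\item For the second column of $\mathcal L_N(\cdot,z)$ we have $f=g=\xi\sum_{l<N}\varphi_l\,T^{-1}\varphi_l(z)$. Then $\hat g=M\hat f=\sqrt\xi\,\alpha_z$.
\item For the first column, $f$ is the projection of $\sqrt\xi\,e_z$ onto $V_N$, and $g=f-\sqrt\xi\,e_z$. Then $M\hat f=\sqrt\xi\,\Pi e_z$ and $\hat g=-\sqrt\xi\,\eta_z$.
\end{itemize}

From now on $e,\alpha,\eta$ without a subscript are evaluated at $x=s$, and a dot denotes $\partial_x$ at $x=s$. Suppressing $N$, we write
\begin{equation}\label{defs}
r:=R(s,s)=\begin{pmatrix}\rho&u_+\\u_-&\rho\end{pmatrix},\qquad
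Q(s)=\begin{pmatrix}q_+\\q_-\end{pmatrix},\qquad \bar Q(s)=\begin{pmatrix}\bar q_+\\ \bar q_-\end{pmatrix}.
\end{equation}
Thus $\rho=\ip\alpha e$, $u_+=\|\alpha\|^2$ and $u_-=-\|\eta\|^2$.

By \eqref{M}, $(Mf)'=-\ip\alpha{Mf}\,e$ for fixed $f\in V_N$. Consequently
\begin{equation}\label{Pi}
\Pi'=-(\eta\otimes\alpha+\alpha\otimes\eta),\qquad(\log D_N)'=-2\rho=-{\rm Tr}\,r .
\end{equation}
The second formula shows that $D_N=\det(1-\mathcal L_N)=\exp(-2\int_0^s\rho)$.

For an $s$-dependent vector in $W$, or in $W^\perp$, let $\nabla$ denote $d/ds$ followed by projection back onto the same subspace. Differentiating the definitions and using \eqref{Pi} gives
\begin{gather}
\nabla\alpha=\dot\alpha+\rho\alpha,\qquad\nabla\eta=\dot\eta+\rho\eta,\qquad
\nabla\alpha_*=\bar q_-\alpha,\qquad\nabla\eta_*=-q_+\eta,\label{nab}\\
\nabla\dot\alpha=\ddot\alpha+\ip{\dot\alpha}e\alpha,\qquad\nabla\dot\eta=\ddot\eta+\ip\alpha{\dot e}\eta,\qquad
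\rho'=\ip{\dot\alpha}e+\ip\alpha{\dot e}+\rho^2+u_+u_- .\label{nab2}
\end{gather}

\subsection{The action of $H$ and $A$}\label{sHA}

Both \eqref{P} and \eqref{Lin} arise because $W$ is invariant under $H$ and $A$ up to three dimensions. With $\epsilon:=1-2t\kappa$, the precise statements are
\begin{align}
(1-\Pi)H\Pi&=\nabla\eta\otimes\alpha-\eta\otimes\nabla\alpha+\tfrac\kappa2\eta_*\otimes\alpha_*,&
(1-\Pi)A\Pi&=s\,\eta\otimes\alpha+\tfrac\epsilon2\eta_*\otimes\alpha_*,\label{I1}\\
(1-\Pi)H\eta&=-\nabla^2\eta+b\eta-\tfrac\kappa2\bar q_-\eta_*,&
(1-\Pi)A\eta&=-s\nabla\eta-\half\eta-\tfrac\epsilon2\bar q_-\eta_*,\label{I2}\\
\Pi H\alpha&=-\nabla^2\alpha+b\alpha-\tfrac\kappa2q_+\alpha_*,&
\Pi A^T\alpha&=s\nabla\alpha+\half\alpha-\tfrac\epsilon2q_+\alpha_* .\label{I3}
\end{align}

To derive them, take $f\in V_N$, so that $\psi(x)=\ip{\alpha_x}{Mf}$. Use \eqref{inter} in \eqref{M} and integrate by parts. The boundary terms at the origin are $O(z^{2a+2})$ and drop out, leaving
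\begin{equation}\label{comm}
HMf=MHf+\psi(s)\dot e-\dot\psi\,e,\qquad AMf=MAf+s\psi(s)e .
\end{equation}
By \eqref{rec},
\begin{equation}\label{top}
Hf-\tfrac\kappa2\ip{\alpha_*}{Mf}f_*\in V_N,\qquad Af-\tfrac\epsilon2\ip{\alpha_*}{Mf}f_*\in V_N .
\end{equation}
Applying $1-\Pi$ to \eqref{comm} now gives \eqref{I1}.

Let $v_0:=(a^2-\frac14)/s^2$. From \eqref{inter} we have $He=-\ddot e+v_0e$ and $Ae=-s\dot e-\half e$. Since $\eta=e-\Pi e$, \eqref{I1} implies
\begin{align*}
(1-\Pi)H\eta&=-\ddot\eta-\rho\dot\eta+(v_0+\ip{\dot\alpha}e)\eta-\tfrac\kappa2\bar q_-\eta_*,\\
(1-\Pi)A\eta&=-s\dot\eta-(\half+s\rho)\eta-\tfrac\epsilon2\bar q_-\eta_* .
\end{align*}
Next, \eqref{top} and \eqref{inter} show that
\[
\ip\alpha{MHf}=(H\psi)(s)-\tfrac\kappa2q_+\ip{\alpha_*}{Mf},\qquad
\ip\alpha{MAf}=(\Theta\psi)(s)-\tfrac\epsilon2q_+\ip{\alpha_*}{Mf}.
\]
Pairing \eqref{comm} with $\alpha$ therefore gives
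\begin{align*}
\Pi H\alpha&=-\ddot\alpha-\rho\dot\alpha+(v_0+\ip\alpha{\dot e})\alpha-\tfrac\kappa2q_+\alpha_*,\\
\Pi A^T\alpha&=s\dot\alpha+(\half+s\rho)\alpha-\tfrac\epsilon2q_+\alpha_* .
\end{align*}
Eliminating the dots by \eqref{nab} and \eqref{nab2} yields \eqref{I2} and \eqref{I3}.

\subsection{The hard edge limit}\label{sLim}

The series $L_l^a(X)/L_l^a(0)={}_1F_1(-l;a+1;X)$ shows that
\[
L_l^a(x^2/4N)/L_l^a(0)-{}_0F_1(a+1;-lx^2/4N)\to0,
\]
uniformly for $0\le l\le N$ and $x$ in compact subsets of $\mathbb C$. By Stirling's formula, the measure with masses $(d_lL_l^a(0))^2$ at the points $k=\sqrt{l/N}$, $l<N$, converges weakly to $\gamma^2k^{2a+1}dk$ on $[0,1]$. Hence \eqref{heat} and \eqref{Tphi} give
\begin{equation}\label{Llim}
\mathcal L_N(x,z)\to\mathcal L(x,z):=\xi\int_0^\infty
\begin{pmatrix}\chi_{k<1}&e^{2tk^2}\chi_{k<1}\\-e^{-2tk^2}\chi_{k>1}&\chi_{k<1}\end{pmatrix}\cJ(kx)\cJ(kz)\,dk .
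\end{equation}
This is $\xi$ times the extended Bessel kernel. Likewise $\sqrt{2c\xi}\,\Phi_N$ and $\sqrt{2c\xi}\,\Phi_{N-1}$ both tend to
\[
\Phi:=\sqrt\xi\,(e^t,e^{-t})^T\cJ .
\]
After removal of the factors $x^{a+1/2}$ and $z^{a+1/2}$, all these are locally uniform limits of entire functions of $x^2$ and $z^2$.

Orthogonal projection onto $V_N$ does not increase volumes, so
\[
D_N\ge\big(\det[\ip{\varphi_i}{M\varphi_l}]\big)^2=\big(\det(1-(\mathcal L_N)_{11})\big)^2 .
\]
The right side has a positive limit, because the Bessel kernel operator on a bounded interval has norm less than one. Thus $\det(1-\mathcal L)>0$ for all $s$.

Now rescale $(0,s)$ to $(0,1)$. Each of $\mathcal L_N$ and $\mathcal L$ becomes $Z_2$ times an entire function of $Z_1$. By Fredholm's formulas,
\begin{equation}\label{entire}
\frac{R(x,z)}{\xi(xz)^{a+1/2}},\qquad\frac{Q(x)}{\sqrt\xi\,x^{a+1/2}},\qquad\frac{\bar Q(x)}{\sqrt\xi\,x^{a+1/2}}
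\end{equation}
are then entire functions of $(x^2,z^2,Z_1,Z_2)$ divided by the determinant. The numerators and the denominator converge locally uniformly as $N\to\infty$.

It follows that the functions \eqref{defs} converge together with all their derivatives, and that $q_\pm$ and $\bar q_\pm$ have the same limit. The limits are real analytic for $s>0$ and continuous in $a$. They have the form \eqref{bcP}, with the constant terms \eqref{bcP2} read off from $\mathcal L$ and $\Phi$.

\section{Gap probabilities in the transition}

\subsection{The nonlinear system}

We first prove \eqref{Pq}, working in the limit and using the resolvent calculus of \cite{TW94,TW04}. Since $H_x\mathcal L=H_z\mathcal L$ and $H\Phi=\Phi$, applying $H$ to $Q=\Phi+\mathcal LQ$ and integrating by parts gives
\[
HQ(x)=Q(x)-R_z(x,s)Q(s)+R(x,s)Q_x(s).
\]
We also have $\partial_sQ(x)=R(x,s)Q(s)$ and $\partial_sR(x,z)=R(x,s)R(s,z)$. With $q:=Q(s)$ and all arguments equal to $s$, these give $q'=Q_x+rq$ and $r'=R_x+R_z+r^2$. Therefore
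\[
q''=Q_{xx}+R_xq+r'q+rq'=(v_0-1+2r')\,q,
\]
which is \eqref{Pq}.

For the other two equations we use Section \ref{sHA}. We write $\simeq$ for equality after setting $\kappa=0$ and $\bar q_\pm=q_\pm$. By \eqref{nab},
\[
\ip{\alpha_*}{\nabla\alpha}=\bar q_+'-\bar q_-u_+,\qquad\ip{\eta_*}{\nabla\eta}=q_-'-q_+u_- .
\]
So each term neglected below is $\kappa$ or $q_\pm-\bar q_\pm$ times a polynomial in convergent quantities. It therefore tends to zero together with its derivatives.

Put $S:=u_+'u_--u_+u_-'$. Then \eqref{I1} gives
\begin{equation}\label{cross}
\ip\eta{H\alpha}\simeq\half S,\qquad\ip\eta{A\alpha}\simeq-su_+u_-+\half q_+q_- .
\end{equation}
In the identity $\ip\alpha{Ae}=\ip{\Pi A^T\alpha}e+\ip{A^T\alpha}\eta$, use \eqref{I3}, \eqref{cross} and $A^T=-A-4tH$. This gives
\[
-s\ip\alpha{\dot e}-\half\rho\simeq s\ip{\dot\alpha}e+s\rho^2+\half\rho+su_+u_--q_+q_--2tS .
\]
By the last formula of \eqref{nab2}, the limit is \eqref{Pr}.

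Next put
\[
h_+:=\ip\alpha{H\alpha},\quad h_-:=-\ip\eta{H\eta},\quad\sigma_+:=\|\nabla\alpha\|^2,\quad\sigma_-:=-\|\nabla\eta\|^2 .
\]
Pair \eqref{I2} with $\eta$ and \eqref{I3} with $\alpha$. Since $\ip f{Af}=-2t\ip f{Hf}$, we find
\begin{equation}\label{h}
h_\pm\simeq-\half u_\pm''+\sigma_\pm+bu_\pm,\qquad(su_\pm)'-q_\pm^2\simeq\mp4t\,h_\pm .
\end{equation}
On the other hand, \eqref{Pi} gives $\alpha'=\nabla\alpha-u_+\eta$ and $\eta'=\nabla\eta-u_-\alpha$. Differentiating the definition of $h_\pm$ and using \eqref{I2}, \eqref{I3} and \eqref{cross}, we obtain
\[
h_\pm'\simeq-\sigma_\pm'+bu_\pm'\mp u_\pm S .
\]
Adding the derivative of the first formula of \eqref{h} eliminates $\sigma_\pm$. The second formula of \eqref{h} then gives
\[
(su_\pm)''-(q_\pm^2)'\simeq\pm t\,\big(u_\pm'''-4bu_\pm'-2b'u_\pm\pm2u_\pm S\big).
\]
With $b=v-u_+u_-$ this becomes \eqref{Pu}.

For uniqueness, substitute \eqref{bcP} in \eqref{P} and write $\vartheta=s\,d/ds$. Equations \eqref{Pq} and \eqref{Pu} express
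\[
\vartheta(\vartheta+2a)\hat q_\pm\qquad\text{and}\qquad t\,\vartheta(\vartheta+2a)(\vartheta+4a)\hat u_\pm
\]
as sums of terms that each carry an explicit factor $Z_1$ or $Z_2$. Equation \eqref{Pr} becomes
\[
(\vartheta+2a+2)\hat\rho=\hat q_+\hat q_-+2t\,(Z_2/Z_1)\,(\hat u_-\vartheta\hat u_+-\hat u_+\vartheta\hat u_-).
\]
The operator $\vartheta$ multiplies $Z_1^iZ_2^l$ by $2i+(2a+2)l$. Induction on $i+2l$ therefore determines all coefficients from the constant terms, unless this multiplier equals $-2a$ or $-4a$ for some $(i,l)\ne(0,0)$. That happens only for $a=-k/(k+2)$ with $k$ a positive integer.

\subsection{The linear system for finite $N$}\label{sLin}

On the exterior algebra of $\cF$ define a linear functional $\cP$, vanishing in odd degree, by
\[
\cP(g_1\wedge\dots\wedge g_{2k}):=\Pf[\omega_\beta(g_i,g_j)]_{i,j=1}^{2k}\Big/\Pf[\omega_\beta(\varphi_i,\varphi_l)]_{i,l=0}^{N-1}.
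\]
Let $\Omega:=D_N^{-1/2}M\varphi_0\wedge\dots\wedge M\varphi_{N-1}$ and $y:=\cP(\Omega)$. By \eqref{ratio} and \eqref{Pi},
\begin{equation}\label{Ey}
E_{\beta,N}(s)=y\exp\Big(-\int_0^s\rho\,dx\Big),\qquad\Omega'=-\eta\wedge\iota_\alpha\Omega,
\end{equation}
where $\iota_f$ is contraction with $f$. The two values of $\beta$ are treated together by the following dictionary.
\[
\begin{array}{c|cccccc}
&U&C_f&C_f^\dagger&w&w_*&\tilde w\\\hline
\beta=1&W^\perp&f\wedge{}&\iota_f&\eta&\eta_*&\alpha\\
\beta=4&W&\iota_f&f\wedge{}&\alpha&\alpha_*&-\eta
\end{array}
\]
In both cases the $C_f$ anticommute, $C_f^\dagger C_g+C_gC_f^\dagger=\ip fg$, and
\[
C_f\Omega=0\quad(f\perp U),\qquad C_f^\dagger\Omega=0\quad(f\in U),\qquad\Omega'=C^\dagger_{\tilde w}C_w\Omega .
\]
Expanding a Pfaffian along its first row and using \eqref{omega} gives, again in both cases,
\begin{equation}\label{key}
\cP\circ C_{\Theta h}=\cP\circ C_h^\dagger\qquad(h\in\cF).
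\end{equation}
Define the skew form $B(f,g):=\cP(C_fC_g\Omega)$. It depends only on the projections of $f$ and $g$ onto $U$. By \eqref{key},
\begin{equation}\label{Binv}
B(\Theta h,g)=\ip hg\,y\qquad(h\in U).
\end{equation}

Let $\theta$ be the projection of $\Theta\tilde w$ onto $U$, and let $\Pi_U$ denote that projection. Since $\Theta=A+2tH=-A^T-2tH$, the formulas \eqref{dict}, \eqref{nab} and \eqref{I1}--\eqref{I3} give
\begin{gather}
\theta=2t\,u_\pm\nabla w+\half q_\pm w_*+(\text{a multiple of }w),\label{U1}\\
\Pi_U\Theta w=\mp2t(\nabla^2w-bw)-s\nabla w-\half w\mp\half q_\mp w_*,\label{U2}\\
\nabla w_*=\mp q_\pm w,\qquad\ip w{w_*}=q_\mp,\qquad\|w\|^2=\mp u_\mp .\label{U3}
\end{gather}
Here $q$ is to be read as $\bar q$ in \eqref{U1} and \eqref{U2} when $\beta=1$, and in \eqref{U3} when $\beta=4$.

Let $\Gamma$ be either $1$ or $C_fC_g$ with $f,g\in U$. Since $\tilde w\perp U$, the operator $C_{\tilde w}^\dagger$ commutes with $\Gamma$, and \eqref{key} gives
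\begin{equation}\label{dOm}
\cP(\Gamma\Omega')=\cP(C_\theta\Gamma C_w\Omega).
\end{equation}
For $\Gamma=1$ this says $y'=B(\theta,w)$.

Now suppose that $f$ and $g$ lie in the span of $w,\nabla w,w_*$. By \eqref{U1} so does $\theta$. The four vectors $\theta,f,g,w$ are then linearly dependent, so the right side of \eqref{dOm} vanishes for $\Gamma=C_fC_g$. This is the reason that the equations close. It shows that, for such $f$ and $g$,
\begin{equation}\label{Leib}
B(f,g)'=B(\nabla f,g)+B(f,\nabla g).
\end{equation}

Put
\[
m:=\pm B(\nabla w,w),\qquad n:=B(w_*,w).
\]
Then $y'=B(\theta,w)$ is \eqref{L1}. From \eqref{Leib} and \eqref{U3},
\[
m'=\pm B(\nabla^2w,w),\qquad n'=B(w_*,\nabla w),\qquad n''=B(w_*,\nabla^2w)+q_\pm m .
\]
By \eqref{Binv} and \eqref{U3},
\[
B(\Theta w,w)=\mp u_\mp y,\qquad B(w_*,\Theta w)=-q_\mp y .
\]
Substituting \eqref{U2} in these two relations gives \eqref{L2} and \eqref{L3}. Thus \eqref{Lin} holds exactly for finite $N$, provided $q$ is read as $\bar q$ in the first two equations when $\beta=1$, and in the third when $\beta=4$.

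\subsection{The probability $E_\beta^{\rm h}(s;t,\xi)$}\label{sBC}

We next find the behaviour at $s=0$ for fixed $N$. Clearly $y\to1$. Put $\ell:=\rho+(a+\frac12)/s$. Both $\alpha_x$ and $\eta_x$ are $x^{a+1/2}$ times smooth functions of $x^2$, uniformly for small $s$. Hence
\[
w=O(s^{a+1/2}),\qquad\nabla w-\ell w=\dot w-(a+\half)w/s=O(s^{a+3/2}).
\]
It follows that $m=O(s^{2a+2})$ and $n'-\ell n=O(s^{a+3/2})$, and that $s^{-a-1/2}n\to\sqrt\xi\,\nu_N$ for some constant $\nu_N$.

To compute $\nu_N$, write $[f]:=\lim_{x\to0}x^{-a-1/2}f(x)$. By \eqref{Tphi},
\[
F_l(t_1):=\sqrt{2c}\,[e^{-t_1H}\varphi_l]=\frac{F_l(0)}{(1+2\kappa t_1)^{a+1}}\Big(\frac{1-2\kappa t_1}{1+2\kappa t_1}\Big)^l .
\]
For $l=N-1$ and $l=N$ this tends to $\gamma e^{-t_1}$.

Consider first $\beta=1$. By \eqref{rec} and \eqref{omega},
\[
c_l\,\omega_1(\varphi_{l+1},\varphi_N)=c_{l-1}\,\omega_1(\varphi_{l-1},\varphi_N)\qquad(l<N).
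\]
Start from $c_{-1}=0$ for the odd indices, and from $\omega_1(\varphi_N,\varphi_N)=0$ for the even ones. This shows that $\omega_1(\varphi_N,V_N)=0$. Hence $\nu_N=h(t)$, where
\[
h(t_1):=\sqrt{2c}\,\omega_1(\varphi_N,g_{t_1}),\qquad
g_{t_1}(z):=[p_{t_1}(\cdot,z)]=\frac{2z^{a+1/2}e^{-z^2/4t_1}}{(4t_1)^{a+1}\Gamma(a+1)} .
\]
Since $(2t_1\partial_{t_1}+a+1)g_{t_1}=-\Theta g_{t_1}$, formula \eqref{omega} gives $(2t_1\partial_{t_1}+a+1)h=F_N(t_1)$. Also $h(1/2\kappa)=0$, because $g_{1/2\kappa}$ is a multiple of $\varphi_0$. Therefore
\[
\nu_N=-\int_1^{(2\kappa t)^{-1/2}}k^aF_N(tk^2)\,dk\ \to\ \gamma\,G_-(a,t).
\]
The limit is justified by the bound $0\le F_N(t_1)\le F_N(0)e^{-4N\kappa t_1}$ on the range of integration.

For $\beta=4$, \eqref{rec} shows that $\sqrt{2c}\,\varphi_{N-1}=\Theta f_0$ for a combination $f_0$ of $\varphi_0,\varphi_2,\dots,\varphi_{N-2}$. By \eqref{Binv} at $s=0$ we have $\nu_N=h(t)$, where now $h(t_1):=[e^{t_1H}f_0]$. The relation $e^{t_1H}\Theta=(\Theta+2t_1H)e^{t_1H}$ gives $(2t_1\partial_{t_1}+a+1)h=F_{N-1}(-t_1)$. As $h$ is regular at $t_1=0$,
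\[
\nu_N=\int_0^1k^aF_{N-1}(-tk^2)\,dk\ \to\ \gamma\,G_+(a,t).
\]

It remains to let $N\to\infty$ in \eqref{Lin}, which is singular at $s=0$. By \eqref{nab2} and \eqref{entire},
\[
b_0:=b-\ell'-\ell^2=\Big(\partial_x+\partial_z-\frac{2a+1}s\Big)R_{11}(x,z)\Big|_{x=z=s}=O(s^{2a+2}).
\]
Put $\Lambda:=s^{a+1/2}\exp\int_0^s\rho$, $\nu:=n/\Lambda$ and $\varpi:=\Lambda(n'-\ell n)$. Then \eqref{L3} is equivalent to
\[
\nu'=\varpi/\Lambda^2,\qquad
\pm2t\varpi'+s\varpi=\Lambda(q_\mp y\pm2tq_\pm m)-(s\ell+\half\mp2tb_0)\Lambda^2\nu .
\]
In terms of $Y_1:=(y,\nu)$ and $Y_2:=(m,\varpi)$, the whole system has the form
\begin{equation}\label{Volt}
Y_1'=O(s^{2a+1})Y_1+O(s^{2a+1}+s^{-2a-1})Y_2,\qquad
Y_2'=O(s^{2a+1})Y_1+O(s^{2a+1}+s)Y_2 .
\end{equation}
The boundary conditions prescribe $Y_1(0)$ and require $Y_2=O(s^{2a+2})$.

Integrate \eqref{Volt} from $0$, and use the norm $\sup_{0<s\le s_0}(|Y_1|+s^{-2a-2}|Y_2|)$. The block of the integral operator that maps $Y_1$ to $Y_2$ is bounded. The other three blocks have norm $O(s_0^2+s_0^{2a+2})$. So the square of the operator is a contraction for small $s_0$.

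By Section \ref{sLim} these bounds are uniform in $N$, and the operators converge in norm. Hence \eqref{Lin}, \eqref{bcL} has exactly one solution on $(0,s_0]$, and the finite $N$ solutions converge to it. For $s\ge s_0$ the system is regular and its coefficients converge, so both statements extend to all $s>0$. Together with \eqref{Ey}, this proves \eqref{main}.

\subsection{The probability $E_\beta^{\rm b}(s;t,\xi)$}\label{sBulk}

We realise the bulk transition by Brownian motion on $U(N)$, started from the circular orthogonal or symplectic ensemble \cite{PS91}. Scale the eigenvalues to lie on a circle of length $\pi N$. The transition density from $z$ to $x$ is then proportional to
\[
\prod_{i<j}\frac{\sin((x_j-x_i)/N)}{\sin((z_j-z_i)/N)}\ \det[p_t(x_j,z_i)],
\]
where now $p_t$ is the kernel of $T=\exp(t\,d^2/dx^2)$ on antiperiodic functions. We define $E_\beta^{\rm b}$ as in \eqref{defE}, with the interval $(-s,s)$.

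Take $\Theta=d/dx$, and let $V_N$ be spanned by $\cos kx$ and $\sin kx$ for $k=1/N,3/N,\dots,(N-1)/N$. Omit the weights $(xz)^{-1/2}$ and $x$ from $\omega_1$ and $\omega_4$, and integrate over one period. Then \eqref{omega} holds by antiperiodicity, and \eqref{ratio} follows as before.

The space $W$ splits into even and odd parts. Section \ref{sW} applies to each part, with $e^\ev=(e_s+e_{-s})/\sqrt2$ and $e^\od=(e_s-e_{-s})/\sqrt2$. The two kernels $\mathcal L_N$ are Riemann sums that converge to \eqref{Llim} with $\cJ(x)=\sqrt{2/\pi}\cos x$ and $\cJ(x)=\sqrt{2/\pi}\sin x$. These are the cases $a=-\frac12$ and $a=\frac12$.

Now $\Theta$ commutes with $T$ and preserves $V_N$, so no starred vectors occur. In place of \eqref{comm} we have
\[
\Theta Mf-M\Theta f=\psi(s)e_s-\psi(-s)e_{-s}=\ip{\alpha^\ev}{Mf}e^\od+\ip{\alpha^\od}{Mf}e^\ev .
\]
Thus $(1-\Pi)\Theta\Pi=\eta^\od\otimes\alpha^\ev+\eta^\ev\otimes\alpha^\od$. Using also $\Theta e^\ev=-\dot e^\od$, the steps that led to \eqref{U1} and \eqref{U2} give
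\[
\theta^\ev=\pm u_\pm^\ev w^\od,\qquad
\Pi_U\Theta w^\ev=-\dot w^\od-\rho^\ev w^\od=-\nabla w^\od+(\rho^\od-\rho^\ev)w^\od .
\]
The same relations hold with e and o interchanged.

The derivative $\Omega'$ is now a sum of two terms, one for each parity. All the vectors that occur in \eqref{dOm} lie in the span of $w^\ev$ and $w^\od$, so \eqref{Leib} holds on that span. With $m:=\pm B(w^\od,w^\ev)$ we obtain
\begin{align*}
y'&=B(\theta^\ev,w^\ev)+B(\theta^\od,w^\od)=(u_\pm^\ev-u_\pm^\od)\,m,\\
m'&=\mp\big(B(\Theta w^\ev,w^\ev)+B(w^\od,\Theta w^\od)\big)=(u_\mp^\ev-u_\mp^\od)\,y .
\end{align*}
At $s=0$ we have $y=1$, and $m=0$ because $w^\od=0$. The coefficients converge uniformly on bounded intervals as $N\to\infty$, and \eqref{bulk} follows.

\section{Discussion}

\subsection{The Lax pair}\label{sLax}

Put $q=(q_+,q_-)^T$, $\tilde q=(q_-,q_+)$, $\sigma_3={\rm diag}(1,-1)$, and
\[
\mathsf V:=\begin{pmatrix}v&2u_+'\\2u_-'&v\end{pmatrix},\qquad
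\mathsf C:=4t\begin{pmatrix}0&u_+\\-u_-&0\end{pmatrix},
\]
\[
\mathcal D:=-2t\sigma_3\partial_s^2+(s+\mathsf C)\partial_s+\half\mathsf C'+2t(v-2u_+u_-)\sigma_3 .
\]
Consider the pair of equations
\begin{equation}\label{Lax}
\Psi''=(\mathsf V-\zeta)\Psi,\qquad
2\zeta\,\partial_\zeta\Psi=\mathcal D\Psi-\frac{q\,(\tilde q'\Psi-\tilde q\Psi')}{\zeta-1}.
\end{equation}
Given \eqref{Pq}, we have $(\tilde q'\Psi-\tilde q\Psi')'=(\zeta-1)\tilde q\Psi$. Compatibility of \eqref{Lax} then reduces to
\[
[-\partial_s^2+\mathsf V,\ \mathcal D]=2(-\partial_s^2+\mathsf V)-2(q\tilde q)' .
\]
The terms in $\partial_s^2$ and $\partial_s$ agree identically, as does the $\sigma_3$ component of the remaining term. The off-diagonal entries of that term are \eqref{Pu}, and its trace is the derivative of \eqref{Pr}.

Written for $(\Psi,\Psi')$, the second equation of \eqref{Lax} is a $4\times4$ rational system. It has simple poles at $\zeta=0,1$ and an irregular singularity at infinity. So \eqref{P} describes isomonodromic deformations with the singular points of Painlev\'e V, in rank four instead of rank two. We do not claim that it reduces to one of the six classical equations when $t>0$.

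\subsection{The limits $t\to0$ and $t\to\infty$}

We first show that $E_\beta^{\rm h}(s;t,1)\to E_\beta^{\rm h}(s)$ as $t\to0$. This is a singular limit of \eqref{P} and \eqref{Lin}, so we argue from the diffusion. Put $X_j=x_j^2$, $g(X)=1/(1+X)$ and $F=\sum_jg(X_j)$. In the initial density, integrate by parts along the vector field $\sum_j(1-g(X_j))\partial/\partial X_j$. Its divided differences are $g(X_i)g(X_j)$, so we get $\langle F^2\rangle\le C(1+\langle F\rangle)$ with $C$ independent of $N$. Thus $F$ is tight at $\tau=0$.

Let $f$ be either $g$ or a smooth function of compact support in $[0,\infty)$. Then $X\,df/dX$ is a smooth function of $g(X)$, so its divided differences are $O(g(X_i)g(X_j))$. By \eqref{gen}, the drift and the quadratic variation of $\sum_jf(X_j)$ per unit of $N\tau$ are therefore $O(F+F^2)$, uniformly in $N$.

Stop the process when $F$ reaches a large fixed level. The case $f=g$ shows that, for small $t$, stopping occurs with small probability. Hence for every such $f$ the increment of $\sum_jf(X_j)$ tends to zero in probability as $t\to0$, uniformly in $N$. Approximating the indicator of $[0,s^2]$ from above and below, and using the continuity of \eqref{old} in $s$, proves the claim.

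For $t\to\infty$, multiply $q_\pm$, $u_\pm$, $n$, $m$ by $e^{\mp t}$, $e^{\mp2t}$, $e^{\pm t}$, $e^{\pm2t}$ respectively. This leaves \eqref{Lin} unchanged. It amounts to conjugating \eqref{Llim} by a constant diagonal matrix, after which the off-diagonal entries are $O(1/t)$. So $\exp(-\int_0^s\rho)$ tends to $\det(1-\mathcal L_{11})$, which is $E_2^{\rm h}(s)$ at $\xi=1$.

After this rescaling the bounds \eqref{Volt} are uniform for $t\ge1$. The initial value of $\nu$ is $O(1/t)$, and so are the coefficients of $y$ in the equations for $m'$ and $\varpi'$. Hence $m$, $\nu$ and $\varpi$ are $O(1/t)$, and $y=1+O(1/t)$.

\subsection{Connection between the two transitions, and low orders in $\xi$}

Let subscripts $1$ and $4$ distinguish the two solutions of \eqref{Lin}. They satisfy
\begin{equation}\label{bil}
y_1y_4+4t^2m_1m_4-\half s\,n_1n_4-t\,(n_1'n_4-n_1n_4')=1 .
\end{equation}
Indeed, the derivative of the left side vanishes by \eqref{Lin}, and its value at $s=0$ follows from \eqref{bcL}. At $t=0$ the two gap probabilities are linked by the Forrester--Rains relation $E_2^{\rm h}=E_1^{\rm h}(2E_4^{\rm h}-E_1^{\rm h})$ \cite{FR99}, from which $E_4^{\rm h}$ is obtained in \cite{Fo00}. Identity \eqref{bil} provides a bilinear link of a similar kind for $t>0$.

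Finally, the lowest orders in $\xi$ can be compared with the known correlation functions. To leading order, \eqref{L3} is solved by $n=\sqrt\xi\,n^{(0)}$ with
\[
n_1^{(0)}=-\int_1^\infty e^{-tk^2}\cJ(ks)\frac{dk}{\sqrt k},\qquad
n_4^{(0)}=\int_0^1e^{tk^2}\cJ(ks)\frac{dk}{\sqrt k}.
\]
Formula \eqref{main} then gives the one-point density
\[
\int_0^1\cJ(ks)^2\,dk-\half e^{\pm t}\cJ(s)\,n_\beta^{(0)}(s).
\]
For $a=0$, and after rescaling lengths by $\pi$, this agrees with \cite[eqs.~(6), (7)]{Ni12}. Similarly, the term of order $\xi^2$ in \eqref{bulk} gives for $\beta=1$ the two-point cluster function
\[
\Big(\frac{\sin x}{\pi x}\Big)^2-\frac1{\pi^2}\int_0^1k\,e^{2tk^2}\sin kx\,dk\int_1^\infty e^{-2tk^2}\,\frac{\sin kx}k\,dk .
\]
For $\beta=4$ the factors $k$ and $1/k$ are interchanged. These are the Pandey--Mehta expressions; see \cite{PM83} and \cite[eqs.~(2), (3)]{Ni12}.

\end{document}
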